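\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cat}{\operatorname{Cat}}

\title{\bf Distances from infinity in the uniform infinite planar
quadrangulation: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien, M\'enard and Miermont built the Uniform Infinite Planar
Quadrangulation (UIPQ) from an infinite labeled tree and showed that the labels
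measure distances from infinity. We give a short, self-contained proof of their
theorem. We check that, with probability at least $1/2$, only finitely many
vertices are closer to the head of the root edge than to its tail, and symmetry
does the rest. The bound comes from reversing a marked edge in a finite
quadrangulation. The proof needs no coalescence theorem for geodesics, no
skeleton decomposition and no scaling limit.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of a basic fact about the UIPQ:
all the ways of going to infinity in this random graph give the same relative
distances.

The UIPQ is the local limit of uniform rooted quadrangulations of the sphere as
the number of faces grows. It was defined by Krikun \cite{Kri05}, after the work
of Angel and Schramm on triangulations \cite{AS03}. Finite quadrangulations are
coded by labeled trees through the Cori--Vauquelin--Schaeffer bijection
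\cite{CV81,Sch98}, in which labels record distances to a distinguished vertex.
Curien, M\'enard and Miermont \cite{CMM} applied this coding to an infinite tree
with unconstrained labels $\ell$. They proved that the result is the UIPQ and
that, almost surely, all its vertices $u,v$ satisfy
\[
\ell(u)-\ell(v)=\lim_{z\to\infty}\big(d(u,z)-d(v,z)\big),\tag{$*$}
\]
where $d$ is the graph distance. See Theorem \ref{main} below.

The difficulty in $(*)$ is the existence of the limit, and the earlier proofs
obtain it from the coalescence of geodesics. The first is due to Krikun
\cite{Kri08}. It uses the skeleton decomposition and its explicit generating
functions to show that there is a unique rightmost geodesic ray. It then compares
the rays issued from two neighboring vertices, and excludes the remaining
configuration by a Borel--Cantelli estimate. The proof in \cite{CMM} combines two
confluence properties. One is read on the positively labeled tree of Chassaing
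and Durhuus \cite{CD06}, which codes the UIPQ by a theorem of M\'enard
\cite{Men10}. The other rests on two tail estimates derived from the Brownian
snake. For triangulations, Curien and M\'enard \cite{CM18} use the skeleton to
force coalescence at infinitely many scales.

Here is the outline of our argument. An oriented edge $f$, going from $f_-$ to
$f_+$, defines a \emph{half-space}
\[
H(f)=\{z:\ d(z,f_+)<d(z,f_-)\}.
\]
Quadrangulations are bipartite, so $f$ and its reverse define complementary
half-spaces. We must show that one of the two is finite. In an infinite graph
they cannot both be finite, and for the root edge of the UIPQ they play symmetric
roles. It is therefore enough to show that a given one is finite
\emph{with probability at least $1/2$}.

To do so, we code a large quadrangulation by its distances to $f_-$, and cut out
of the tree a subtree that contains $f_+$. This subtree codes a smaller
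quadrangulation, with its own copy of $f$ and a second marked edge $e$. If $e$
avoids the half-space of $f$ in the small map, then the half-space of $f$ in the
large map is trapped in the subtree. And $e$ avoids it about half of the time,
because $f$ can be reversed.

Several ingredients are borrowed, and are reproved here. The reduction to the
root edge appears in \cite{Kri08,CMM}. The continuity of the coding and the
identification of the limit in $(*)$, once it is known to exist, follow
\cite{CMM}. Lemma \ref{enter} is a form of the usual observation on successors
behind confluence results \cite{LG10,CMM}. Equation \eqref{rec} is the
linearization of the recursion for labeled trees of Bouttier, Di Francesco and
Guitter \cite{BDFG03}, which we never need to solve. Exchanging the roles of
marked objects is a familiar device in the study of two-point functions, see for
instance \cite{BG10}. The new points, as far as we know, are the reduction to a
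bound of $1/2$ and its proof by edge reversal. We do not recover the separate
result of \cite{CMM} on cut-points of geodesic rays.

Section \ref{sec:setup} sets up the objects, states the theorem and proves its
first assertion. Section \ref{sec:half} proves $(*)$, up to a counting lemma that
is established in Section \ref{sec:count}. The only result on maps that we take
from the literature is the finite bijection.

\section{The UIPQ and its labeled tree}\label{sec:setup}

\subsection{Quadrangulations}\label{sec:quad}

A finite quadrangulation is a planar map all of whose faces have degree $4$. It
is bipartite, and if it has $n$ faces then it has $2n$ edges and $n+2$ vertices.
It is \emph{rooted} if an oriented edge $e^*$ is distinguished. We write $\bar f$
for the reverse of an oriented edge $f$. Let $\Q_n$ be the set of rooted
quadrangulations with $n\ge1$ faces, and let $\nu_n$ be the uniform law on $\Q_n$.

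The ball $B_r(q)$ is the rooted map formed by the faces of $q$ that have a vertex
at distance less than $r$ from $e^*_-$. Two rooted quadrangulations are close in
the \emph{local metric} if their balls agree up to a large radius. Let $\Q$ be
the completion of $\bigcup_n\Q_n$ for this metric. Krikun \cite{Kri05} showed
that $\nu_n$ converges weakly to a law $\nu$ carried by the infinite elements of
$\Q$. This is the law of the UIPQ. The convergence is recovered in Section
\ref{sec:main}.

Consider two moves on the root edge: reversing it, and replacing it by the next
edge around its origin. Each move is continuous on $\Q$ and permutes every
$\Q_n$, so it preserves $\nu$. Finite sequences of moves reach all oriented edges,
and there are countably many such sequences. Hence \emph{a property that holds
$\nu$-a.s.\ for the root edge holds $\nu$-a.s.\ for all oriented edges at once}.

\subsection{Labeled trees and the Schaeffer correspondence}

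A \emph{labeled tree} $\theta$ is a locally finite rooted plane tree with integer
labels $\ell$ on its vertices, such that the root $\varnothing$ has label $0$ and
the labels of neighbors differ by at most $1$. Its size $|\theta|$ is its number
of edges. The set $\T_n$ of labeled trees of size $n$ has $3^n\Cat_n$ elements,
where
\[
\Cat_n=\frac1{n+1}\binom{2n}{n}\sim\frac{4^n}{\sqrt\pi\,n^{3/2}},
\qquad \sum_{n\ge0}4^{-n}\Cat_n=2 .
\]
Labeled trees converge locally if, for each $h$, they eventually agree with the
limit up to height $h$. Let $\mathscr S$ be the set of labeled trees that have
exactly one infinite line of descent from the root, the \emph{spine}, and whose
labels along the spine are not bounded below.

Let $\theta$ be in $\T_n$, $n\ge1$, or in $\mathscr S$. Its corners are arranged
in clockwise contour order. This order is cyclic in the first case and isomorphic
to $\mathbb Z$ in the second. We call $c_0$ the root corner, and give each corner
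the label of its vertex. The \emph{successor} of a corner $c$ is the first corner
after $c$ with a strictly smaller label. That label is $\ell(c)-1$, since the
labels of consecutive corners differ by at most $1$.

Draw an arc from each corner to its successor, following the contour and without
crossings. If $\theta$ is finite, the corners of minimal label have no successor,
and we join them to an extra vertex $\rho$ with label $\min\ell-1$. Then erase
the edges of the tree. Root the resulting map at the arc issued from $c_0$,
oriented away from $c_0$ if $\eta=0$ and towards $c_0$ if $\eta=1$. This defines
$\Phi(\theta,\eta)$ for $\eta\in\{0,1\}$. Labels change by exactly $1$ along each
arc. A path is \emph{descending} if the label decreases at each step, so that each
step goes along an arc in the direction in which it was drawn. Descending paths
are geodesics.

\begin{thm}[\cite{CV81,Sch98,CS04}; see {\cite[Section 5]{LGM12}}]
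For $n\ge1$, the mapping $(\theta,\eta)\mapsto(\Phi(\theta,\eta),\rho)$ is a
bijection from $\T_n\times\{0,1\}$ onto the set of pairs formed by an element of
$\Q_n$ and one of its vertices. Moreover $d(v,\rho)=\ell(v)-\min\ell+1$ for every
vertex $v$.
\end{thm}

\begin{lemma}\label{cont}
If $\theta\in\mathscr S$, then $\Phi(\theta,\eta)$ is an infinite element of
$\Q$. If $\theta_n\to\theta$, where each $\theta_n$ is finite or in $\mathscr S$,
then $\Phi(\theta_n,\eta)\to\Phi(\theta,\eta)$.
\end{lemma}

\begin{proof}
The iterated successors of a corner are the first later corners carrying each
smaller label. Those of two given corners eventually coincide, so
$\Phi(\theta,\eta)$ is connected.

Fix $r\ge3$ and a spine vertex $x$ with $\ell(x)\le-r-2$. Let $\theta'$ be any
tree, finite or in $\mathscr S$, that differs from $\theta$ only in the strict
descendants of $x$. The corners of $\theta'$ that belong neither to $x$ nor to its
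descendants form a finite contour interval $I$. This interval does not depend on
$\theta'$, and it is flanked on both sides by corners of $x$. An arc incident to a
vertex of label at least $-r$ can neither pass over a corner of $x$ nor have an
end there. So if such a vertex has its corners in $I$, all its arcs stay within
$I$, and these arcs and their cyclic order do not depend on $\theta'$. By
induction on the distance, this applies to all vertices within distance $r$ of
$\varnothing$. Thus $B_{r-2}(\Phi(\theta',\eta))$ does not depend on $\theta'$.

Taking $\theta'$ finite shows that $\Phi(\theta,\eta)$ is a local limit of finite
quadrangulations. Taking $\theta'=\theta_n$ with $n$ large gives the second claim.
\end{proof}

\subsection{The infinite labeled tree}

Start from a half-line, and graft independent Galton--Watson trees with offspring
law $(2^{-j-1})_{j\ge0}$ on the left and on the right of each of its vertices.
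This is Kesten's tree \cite{Kes86}. Label it by giving its edges independent
increments, uniform in $\{-1,0,1\}$, and call $\mu$ the resulting law. The grafted
trees are finite and the spine labels form a recurrent random walk, so
$\mu(\mathscr S)=1$.

It is classical that the uniform law $\mu_n$ on $\T_n$ converges weakly to $\mu$.
Indeed, let $t$ be a labeled tree of height $h\ge1$, with $m$ edges and with $N$
vertices at height $h$. There are $\frac{N}{2j+N}\binom{2j+N}{j}$ plane forests
with $N$ trees and $j$ edges. Taking $j=n-m$, we see that the $\mu_n$-probability
of agreeing with $t$ up to height $h$ tends to $N2^{N-1}12^{-m}$. This is also the
$\mu$-probability, since each of the $N$ possible positions of the spine
contributes $3^{-m}\,2^{-m}\,2^{-(m+1-N)}$.

\subsection{The theorem}\label{sec:main}

For an integer-valued function $g$ on the vertices of an infinite graph,
$\lim_{z\to\infty}g(z)=l$ means that $g(z)=l$ for all but finitely many $z$.

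\begin{theorem}[{\cite[Theorem 1]{CMM}}]\label{main}
Let $\theta$ have law $\mu$, let $\eta$ be independent of $\theta$ and uniform in
$\{0,1\}$, and set $Q_\infty=\Phi(\theta,\eta)$. Then $Q_\infty$ has law $\nu$.
Moreover, almost surely, for all vertices $u,v$ of $Q_\infty$,
\begin{equation}\label{eq:main}
\ell(u)-\ell(v)=\lim_{z\to\infty}\big(d(u,z)-d(v,z)\big).
\end{equation}
\end{theorem}

The first assertion is now immediate. Every element of $\Q_n$ has $n+2$ vertices,
so if $\theta_n$ has law $\mu_n$ and is independent of $\eta$, then
$\Phi(\theta_n,\eta)$ has law $\nu_n$. Since $\mu_n\to\mu$ and
$\mu(\mathscr S)=1$, Lemma \ref{cont} shows that $\nu_n$ converges to the law of
$Q_\infty$. The rest of the paper proves \eqref{eq:main}.

\section{Half-spaces in the UIPQ}\label{sec:half}

Recall that $H(f)$ is the set of vertices closer to $f_+$ than to $f_-$. Our goal
is the following bound, whose proof involves only finite trees.

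\begin{proposition}\label{half}
We have $\nu\big(H(e^*)\text{ is finite}\big)\ge1/2$.
\end{proposition}

\subsection{Marked trees}

A \emph{marked tree} is a finite labeled tree $\theta$ with at least one edge,
together with a distinguished corner of minimal label. We write $w$ for the vertex
of this corner, and call $D=-\ell(w)$ the \emph{depth} of $\theta$. Let $W$ be the
measure that gives weight $12^{-|\theta|}$ to each marked tree.

A marked tree codes a triple $(q,f,e)$. Here $q$ is the quadrangulation made of
its arcs, $f$ is the arc at the distinguished corner, oriented from $\rho$ to $w$,
and $e$ is the arc issued from $c_0$, left \emph{unoriented}. From now on we
regard $f$ as the root of $q$. Corners of minimal label correspond to edges at
$\rho$, and $\eta$ only serves to orient $e$. So the Schaeffer correspondence is a
bijection between marked trees of size $n$ and triples $(q,f,e)$ in which
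$(q,f)\in\Q_n$ and $e$ is any of the $2n$ edges of $q$. The depth $D$ is the
distance from $f_-$ to the nearer endpoint of $e$.

In particular,
\begin{equation}\label{size}
W(|\theta|=n)=2n\cdot\frac{2\cdot3^n\Cat_n}{n+2}\cdot12^{-n}
\sim\frac4{\sqrt\pi}\,n^{-3/2},
\end{equation}
so $W$ is finite. Given $|\theta|=n$, the rooted map $(q,f)$ has law $\nu_n$ and
$e$ is a uniform edge. Since $\nu_n$ converges, the number of edges within a fixed
distance of $f_-$ is tight. Hence, for every $k$,
\begin{equation}\label{far}
W\big(D\le k\ \big|\ |\theta|=n\big)\xrightarrow[n\to\infty]{}0 .
\end{equation}

\begin{definition}
The \emph{type} of a marked tree is the number of endpoints of $e$ that lie in
$H(f)$. For $k\ge0$ we set
\[
b_k=W(D=k)\in(0,\infty),\qquad a_k=W(D=k,\ \text{type }0).
\]
\end{definition}

Reversing $f$ exchanges types $0$ and $2$. This is the reason for the next lemma,
which is proved in Section \ref{sec:count}.

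\begin{lemma}\label{count}
We have $\limsup_{k\to\infty}a_k/b_k\ge1/2$.
\end{lemma}

\subsection{Descending into a subtree}

In a marked tree, $d(z,\rho)=\ell(z)-\ell(w)+1$. Therefore $z\in H(f)$ if and only
if $d(z,w)=\ell(z)-\ell(w)$, that is, if and only if there is a descending path
from $z$ to $w$. Note that $\rho\notin H(f)$.

Suppose that $D\ge1$. For $0\le j\le D$, let $\gamma_j$ be the vertex of the first
corner with label $-j$, starting from $c_0$. Then
$\varnothing=\gamma_0,\gamma_1,\dots,\gamma_D$ is a descending path whose first
edge is $e$. So $\gamma_j\in H(f)$ implies $\gamma_i\in H(f)$ for all $i\le j$.
In particular,
\begin{equation}\label{types}
\text{type}\ge1\iff\gamma_0\in H(f),\qquad\qquad
\text{type}=2\iff\gamma_1\in H(f).
\end{equation}

Let $x$ be an ancestor of $w$ with $\ell(x)>\ell(w)$. We write $\theta_x$ for the
subtree formed by $x$ and its descendants, with the same distinguished corner and
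with labels shifted by $-\ell(x)$. It is a marked tree of depth
$\ell(x)-\ell(w)\ge1$, so it codes a quadrangulation of its own and has a type.

\begin{lemma}\label{enter}
Suppose that, in the quadrangulation coded by $\theta$, the half-space $H(f)$
contains a vertex $z$ outside $\theta_x$. Then $\theta_x$ has type $1$ or $2$. If
in addition $\ell(z)\le\ell(x)$, then $\theta_x$ has type $2$.
\end{lemma}

\begin{proof}
The hypothesis forces $x\ne\varnothing$. The corners of $\theta$ that belong to
vertices of $\theta_x$ form a contour interval $J$, running from the first corner
of $x$ to the last. The contour of $\theta_x$ is $J$ with its two ends identified.
Hence, if a corner and its successor in $\theta$ both lie in $J$, the second is
also the successor of the first in $\theta_x$.

Take a descending path from $z$ to $w$, and consider its last step that starts
outside $\theta_x$. This step goes from a corner $c\notin J$ to its successor
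$c'\in J$. The corners of $J$ that precede $c'$ lie between $c$ and $c'$, so their
labels exceed $\ell(c')$. Thus the vertex of $c'$ is the vertex $\gamma_j$
\emph{of the tree $\theta_x$}, with $j=\ell(x)-\ell(c')\ge0$. By the first
paragraph, the rest of the path is a descending path from $\gamma_j$ to $w$ in the
quadrangulation coded by $\theta_x$. Finally $\ell(c')<\ell(z)$, so $j\ge1$ when
$\ell(z)\le\ell(x)$. Both claims follow from \eqref{types}, applied to $\theta_x$.
\end{proof}

\subsection{Proof of Proposition \ref{half}}

Fix $k\ge1$, and let $\PP=W(\,\cdot\mid D\ge k)$. In a marked tree of depth at
least $k$, let $x$ be the first vertex with label $\ell(w)+k$ on the line of
descent from $\varnothing$ to $w$. Set $S=\theta_x$, and let $C$ be what remains
of $\theta$ when the strict descendants of $x$ are erased. Then:
\begin{itemize}
\item $S$ is a marked tree of depth $k$;
\item $C$ is a finite labeled tree with a distinguished childless vertex $x$, in
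which the strict ancestors of $x$ have labels greater than $\ell(x)$ and all
labels are at least $\ell(x)-k$.
\end{itemize}
Conversely, grafting any such $S$ on any such $C$ gives a marked tree of depth at
least $k$ whose decomposition is $(C,S)$. Since $|\theta|=|C|+|S|$, the trees $C$
and $S$ are independent under $\PP$, and $S$ has law $W(\,\cdot\mid D=k)$.

When $\theta$ is large, it is $C$ that is large. Indeed, \eqref{size} and
\eqref{far} give $\PP(|\theta|\ge n)\sim\kappa n^{-1/2}$ for some $\kappa>0$, and
$\PP(|S|\ge n)=o(n^{-1/2})$. For every $\delta>0$,
\[
\PP\big(|\theta|\ge(1+\delta)n\big)-\PP(|S|\ge\delta n)
\ \le\ \PP(|C|\ge n)\ \le\ \PP(|\theta|\ge n).
\]
Letting $n\to\infty$ and then $\delta\to0$, we get
$\PP(|C|\ge n)\sim\PP(|\theta|\ge n)$.

Let $M\ge1$. If $S$ has type $0$ and $|S|<M$, then $H(f)$ is contained in $S$ by
Lemma \ref{enter}, and so $\#H(f)\le M$. By independence,
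\begin{equation}\label{lower}
\PP\big(\#H(f)\le M\ \big|\ |\theta|\ge n\big)
\ \ge\ \PP\big(S\text{ has type }0,\ |S|<M\big)\,
\frac{\PP(|C|\ge n)}{\PP(|\theta|\ge n)} .
\end{equation}

Under $W(\,\cdot\mid|\theta|\ge n)$, the law of $(q,f)$ is a mixture of the laws
$\nu_m$, $m\ge n$, and the event $\{D\ge k\}$ has probability tending to $1$ by
\eqref{far}. So the law of $(q,f)$ under $\PP(\,\cdot\mid|\theta|\ge n)$ converges
to $\nu$. The set $\{\#H(e^*)\le M\}$ is closed in $\Q$, because the presence of
$M+1$ vertices in $H(e^*)$ is witnessed by a finite ball. The portmanteau theorem
and \eqref{lower} therefore give
\[
\nu\big(\#H(e^*)\le M\big)\ \ge\ \PP\big(S\text{ has type }0,\ |S|<M\big).
\]
Letting $M\to\infty$ yields $\nu(H(e^*)\text{ is finite})\ge a_k/b_k$. This holds
for every $k\ge1$, and Lemma \ref{count} finishes the proof. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}}

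By Proposition \ref{half} and the invariance of $\nu$ under reversal of the root,
the events $\{H(e^*)\text{ is finite}\}$ and $\{H(\overline{e^*})\text{ is
finite}\}$ both have probability at least $1/2$. They are disjoint, since the two
half-spaces cover the infinite vertex set of $Q_\infty$. So one of them occurs
almost surely. By Section \ref{sec:quad}, almost surely the same is true for every
edge. In other words, $\lim_{z\to\infty}(d(u,z)-d(v,z))$ exists for all neighbors
$u,v$.

It remains to evaluate the limit. Every edge of $Q_\infty$ goes from a corner $c$,
at a vertex $u$, to its successor, at a vertex $v$. Let $z_i$ be the vertex of the
$i$-th iterated successor of $c$. The path $u,z_1,z_2,\dots$ is descending and
$z_1=v$, so $d(u,z_i)=i$ and $d(v,z_i)=i-1$. The $z_i$ are distinct, so the limit
equals $1=\ell(u)-\ell(v)$. This proves \eqref{eq:main} for neighbors, and summing
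along a path proves it for all $u,v$. \qed

\section{Counting marked trees}\label{sec:count}

We now prove Lemma \ref{count}.

\paragraph{Reversing the edge.} Let $k\ge1$. If $(q,f,e)$ has type $2$ and depth
$k$, then each endpoint of $e$ is one step closer to $f_+$ than to $f_-$. Thus
$(q,\bar f,e)$ has type $0$ and depth $k-1$. The converse holds too, and the
number of faces is unchanged. Hence
\begin{equation}\label{reverse}
W(D=k,\ \text{type }2)=a_{k-1}.
\end{equation}

\paragraph{Decomposing at the root.} Let $\theta$ be a marked tree of depth
$k\ge2$, and let $x$ be the child of $\varnothing$ that is an ancestor of $w$. Its
label $\varepsilon$ is in $\{-1,0,1\}$. The tree $\theta$ is assembled freely from
the edge $\varnothing x$, a marked tree $\theta_x$ of depth $k+\varepsilon$, and
two trees rooted at $\varnothing$ on the left and on the right of that edge. These
two are arbitrary finite labeled trees with labels at least $-k$, possibly reduced
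to a vertex. Let $r_k$ be the sum of $12^{-|t|}$ over such trees $t$, and put
$\lambda_k=r_k^2/12$. By monotone convergence $r_k$ increases to
$\sum_n4^{-n}\Cat_n=2$, so $\lambda_k$ increases to $1/3$. The decomposition gives
\begin{equation}\label{rec}
b_k=\lambda_k\,(b_{k-1}+b_k+b_{k+1}).
\end{equation}

Suppose now that $\theta$ does not have type $0$. Then $\varnothing\in H(f)$ by
\eqref{types}, and we may apply Lemma \ref{enter} with $z=\varnothing$. If
$\varepsilon=-1$, then $\theta_x$ does not have type $0$. If $\varepsilon=0$ or
$\varepsilon=1$, then $\theta_x$ has type $2$. Adding the three cases and using
\eqref{reverse}, we find
\[
b_k-a_k\ \le\ \lambda_k\big((b_{k-1}-a_{k-1})+a_{k-1}+a_k\big)
\ \le\ \tfrac13\,(b_{k-1}+a_k).
\]
With $s_k=b_{k-1}/b_k$, this reads
\begin{equation}\label{key}
\frac{a_k}{b_k}\ \ge\ \frac{3-s_k}{4}.
\end{equation}

Finally, dividing \eqref{rec} by $\lambda_kb_k$ gives
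$s_k+1/s_{k+1}=1/\lambda_k-1$, which tends to $2$. So $(s_k)$ is bounded away from
$0$ and $\infty$, and $s_k=2-1/s_{k+1}+o(1)$. As $s\mapsto2-1/s$ is continuous and
increasing, $L=\liminf s_k$ satisfies $L=2-1/L$. Hence $L=1$, and \eqref{key}
gives $\limsup a_k/b_k\ge1/2$. \qed

\begin{thebibliography}{99}

\bibitem{AS03} O.~Angel and O.~Schramm. Uniform infinite planar triangulations.
\emph{Comm. Math. Phys.} 241 (2003), 191--213.

\bibitem{BDFG03} J.~Bouttier, P.~Di Francesco and E.~Guitter. Geodesic distance in
planar graphs. \emph{Nuclear Phys. B} 663 (2003), 535--567.

\bibitem{BG10} J.~Bouttier and E.~Guitter. Distance statistics in quadrangulations
with no multiple edges and the geometry of minbus. arXiv:1002.2552 (2010).

\bibitem{CD06} P.~Chassaing and B.~Durhuus. Local limit of labeled trees and
expected volume growth in a random quadrangulation. \emph{Ann. Probab.} 34 (2006),
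879--917.

\bibitem{CS04} P.~Chassaing and G.~Schaeffer. Random planar lattices and
integrated superBrownian excursion. \emph{Probab. Theory Related Fields} 128
(2004), 161--212.

\bibitem{CV81} R.~Cori and B.~Vauquelin. Planar maps are well labeled trees.
\emph{Canad. J. Math.} 33 (1981), 1023--1042.

\bibitem{CM18} N.~Curien and L.~M\'enard. The skeleton of the UIPT, seen from
infinity. \emph{Ann. H. Lebesgue} 1 (2018), 87--125.

\bibitem{CMM} N.~Curien, L.~M\'enard and G.~Miermont. A view from infinity of the
uniform infinite planar quadrangulation. \emph{ALEA Lat. Am. J. Probab. Math.
Stat.} 10 (2013), 45--88. arXiv:1201.1052.

\bibitem{Kes86} H.~Kesten. Subdiffusive behavior of random walk on a random
cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986), 425--487.

\bibitem{Kri05} M.~Krikun. Local structure of random quadrangulations.
arXiv:math/0512304 (2005).

\bibitem{Kri08} M.~Krikun. On one property of distances in the infinite random
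quadrangulation. arXiv:0805.1907 (2008).

\bibitem{LG10} J.-F.~Le Gall. Geodesics in large planar maps and in the Brownian
map. \emph{Acta Math.} 205 (2010), 287--360.

\bibitem{LGM12} J.-F.~Le Gall and G.~Miermont. Scaling limits of random trees and
planar maps. \emph{Clay Math. Proc.} 15 (2012), 155--211. arXiv:1101.4856.

\bibitem{Men10} L.~M\'enard. The two uniform infinite quadrangulations of the
plane have the same law. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46
(2010), 190--208.

\bibitem{Sch98} G.~Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires
al\'eatoires}. PhD thesis, Universit\'e Bordeaux I, 1998.

\end{thebibliography}
\end{document}
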